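\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\nR}{\mathbb R}
\newcommand{\nZ}{\mathbb Z}
\newcommand{\nT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[The Voigt-Regularization Beyond a Singularity]
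{On the Convergence of the Voigt-Regularization Beyond a Singularity of the Three-Dimensional Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a solution of the three-dimensional periodic Euler equations which starts from rest, is driven by a $C^\infty$ force, blows up in finite time, and has a unique and stable continuation for all time. From the blow-up time on, the velocity belongs to no Sobolev space of positive order. Nevertheless, it satisfies the energy equality, and it is the only weak solution obeying the energy inequality. The solutions of the Euler-Voigt and of the Navier-Stokes equations converge to it strongly on every bounded time interval, with no anomalous loss of energy. It follows that, for the smoothly forced equations, the Voigt blow-up criterion of Larios and Titi is not a necessary condition for blow-up. Without a force, we obtain a singular solution with the same uniqueness and convergence properties on $\nR^3$, for initial data in $H^1\cap B^1_{\infty,1}$.
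\end{abstract}

\maketitle

\section{Introduction}\label{sec:Int}

Much of the interest in singularities of ideal flow comes from turbulence. A singularity is expected to open a path by which energy reaches arbitrarily small scales, so that it is lost from the flow however weak the regularizing mechanism may be. It is also expected to end the predictability of the flow. The equations in question are the Euler equations
\begin{subequations}\label{Euler}
\begin{align}
\partial_tu+(u\cdot\nabla)u+\nabla p&=f,\\
\nabla\cdot u&=0,\\
u(0)&=u^{in},
\end{align}
\end{subequations}
for the velocity $u$ and the pressure $p$, with a given body force $f$, on the torus $\nT^3=\nR^3/\nZ^3$ or on $\nR^3$. We compare them with the family of regularizations
\begin{subequations}\label{NSV}
\begin{align}
-\alpha^2\partial_t\triangle U+\partial_tU+(U\cdot\nabla)U+\nabla P&=\nu\triangle U+f,\\
\nabla\cdot U&=0,
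\end{align}
\end{subequations}
where $\alpha\geq0$ is a length and $\nu\geq0$ is the viscosity. For $\alpha=0<\nu$ these are the Navier-Stokes equations, and for $\nu=0<\alpha$ they are the Euler-Voigt equations.

Cao, Lunasin and Titi \cite{CLT} proved that the Euler-Voigt equations are globally well-posed. In the absence of a force, the solution $u_\alpha$ conserves $\|u_\alpha\|_{L^2}^2+\alpha^2\|\nabla u_\alpha\|_{L^2}^2$. The second term measures the energy that has reached the scale $\alpha$, and so it plays the part of the viscous dissipation. Larios and Titi \cite{LT} showed that $u_\alpha\to u$ as $\alpha\to0$ for as long as $u$ is regular. Adapting an argument of \cite{KT}, they deduced a blow-up criterion. In the sharper form given by Larios, Petersen, Titi and Wingate \cite{LPTW}, it says that if
\begin{equation}\label{criterion}
\limsup_{\alpha\to0}\ \sup_{0\leq t\leq T}\alpha^2\|\nabla u_\alpha(t)\|_{L^2}^2>0,
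\end{equation}
then $u$ becomes singular in $[0,T]$. The results of \cite{LT} are written for $f=0$ and $u^{in}\in H^3(\nT^3)$. It is noted there that they extend to smooth forces and to $\nR^3$, and that the convergence theorem extends to the Besov space $B^1_{\infty,1}$. The attraction of \eqref{criterion} is that $u_\alpha$ can be computed past the singular time. The computations in \cite{LPTW} indicate that the analogous test detects the shocks of the Burgers equation shortly after they form. Whether \eqref{criterion} is a necessary condition for blow-up of the Euler equations was left open in that paper.

Singular solutions of \eqref{Euler} are now known to exist. Elgindi \cite{Elgindi} found them in the class $C^{1,\gamma}$ (see also \cite{CMZZ}), and Chen and Hou \cite{ChenHou} for smooth data in the presence of a boundary. C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} introduced a cascade of ever finer layers, each amplified by its predecessors, to obtain blow-up with a $C^{1,\gamma}$ force. Alp\"oge and Buckmaster \cite{AB1,AB2} developed this method to reach forces that are smooth in space and time. Blow-up from smooth data without a force followed in \cite{OpenAI} (see also \cite{Zheng}) and in \cite{ABC}.

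Much less is known about what happens after the singular time, and this is what \eqref{criterion} depends on. Weak-strong uniqueness \cite{Lions,BDS} requires the strain to be in $L^1_tL^\infty_x$, and weak solutions that obey the energy inequality are in general not unique \cite{DS}. For rough axisymmetric flows without swirl, compactness gives energy-conserving weak solutions along subsequences of approximations \cite{NS}, and in this way a classical solution can be continued past its lifespan \cite{BCK}. These arguments do not give uniqueness. Rough shear flows conserve energy and are selected by the vanishing viscosity limit \cite{BTW}, but they are rough from the start. We know of no earlier example in which a smooth Euler flow blows up and is then shown to continue uniquely.

Our main result, Theorem \ref{thm:main}, provides such an example. There is a force $f\in C^\infty(\nT^3\times[0,\infty))$ for which the solution of \eqref{Euler} with $u^{in}=0$ blows up at $t=1$ and extends to a global weak solution with
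\[
u(t)\notin H^s(\nT^3)\qquad\text{for all }s>0\text{ and all }t\geq1 .
\]
This is the only weak solution that obeys the energy inequality. Moreover, for every $T<\infty$, the solutions of \eqref{NSV} with the same data and the same force satisfy
\[
\sup_{0\leq t\leq T}\Big(\|U(t)-u(t)\|_{L^2}^2+\alpha^2\|\nabla U(t)\|_{L^2}^2\Big)+\nu\int_0^T\|\nabla U\|_{L^2}^2\,dt\longrightarrow0
\]
as $(\alpha,\nu)\to(0,0)$. Thus \eqref{criterion} fails for every $T$. A flow can fall from $C^\infty$ to far below Onsager's exponent $1/3$ \cite{CET} with no anomalous dissipation and no loss of uniqueness.

The construction is a cascade in the sense of \cite{CMZ}. Its layers are localized Craik-Criminale waves \cite{CC}, as in \cite{ABC}. From \cite{AB1,AB2} we take two further ideas: each layer is exactly linear near the origin, and a small forced rotation, fixed by a shooting argument, brings a layer to rest so that it can be held while the next one grows.

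The difficulty is that blow-up and stability make opposite demands on such a cascade. For the force to be smooth, a layer of size $\delta$ must grow from a seed smaller than any power of $\delta$. The strain of the earlier layers must therefore be much larger than $\log(1/\delta)$. For stability, on the other hand, one needs the Gr\"onwall factor of the earlier layers to be much smaller than $1/\delta$. The new ingredient is to make every second layer temporary. Such a layer is raised to a very large strain, is used to amplify its successor, and is then brought back to unit strain before the singular time. The successor survives this last step. What is left at $t=1$ has gaps so wide that the energy method applies to it.

The paper is arranged as follows. Section \ref{sec:Pre} fixes the notation and the notion of stability. In Section \ref{sec:Conv} we give a sufficient condition for convergence through a singular time. Section \ref{sec:Waves} constructs the cascade at the level of ordinary differential equations, and Section \ref{sec:Loc} localizes it in space. The main theorem is stated and proved in Section \ref{sec:Main}. In Section \ref{sec:Unforced} we treat the case $f=0$ on $\nR^3$, for data in $B^1_{\infty,1}$, by a different construction. We do not settle the case in which the force vanishes and the data are also smooth, and we do not know whether \eqref{criterion} is ever satisfied by smooth data.

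\section{Preliminaries}\label{sec:Pre}

Let $\Omega$ be $\nT^3$ or $\nR^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, $H$ for the subspace of divergence-free vector fields, and $P_\sigma$ for the orthogonal projection onto $H$. A \emph{test field} on $[a,b]$ is an element of $C^1([a,b],H\cap H^m(\Omega))$ for every $m$. We put
\[
\cE(\vphi):=\partial_t\vphi+(\vphi\cdot\nabla)\vphi .
\]
Matrices carry the operator norm, and $(a\otimes b)x=(b\cdot x)a$. The ball of radius $r$ about the origin is $B_r$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$.

\begin{definition}\label{def:sol}
Let $\alpha,\nu\geq0$ and $f\in L^1((0,T),L^2)$. An \emph{energy solution} of \eqref{NSV} is a weakly continuous map $U:[0,T]\to H$, with $U(0)\in H^1$ if $\alpha>0$, such that
\begin{equation}\label{weak}
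\begin{split}
\Big[(U,\vphi-\alpha^2\triangle\vphi)\Big]_a^b
=\int_a^b\Big\{&\big(U,\partial_t(\vphi-\alpha^2\triangle\vphi)+\nu\triangle\vphi\big)\\
&+((U\cdot\nabla)\vphi,U)+(f,\vphi)\Big\}\,dt
\end{split}
\end{equation}
for all $[a,b]\subset[0,T]$ and all test fields $\vphi$, and such that, for all $t\in[0,T]$,
\begin{equation}\label{defect}
\begin{split}
E(t)&:=\|U(0)\|^2+\alpha^2\|\nabla U(0)\|^2+2\int_0^t(f,U)\,ds-\|U(t)\|^2\\
&\phantom{:}\geq\alpha^2\|\nabla U(t)\|^2+2\nu\int_0^t\|\nabla U\|^2\,ds .
\end{split}
\end{equation}
Terms with a vanishing coefficient are omitted.
\end{definition}

This class contains the Euler-Voigt solutions of \cite{CLT,LT} and the Leray-Hopf solutions of the Navier-Stokes equations. For $\alpha=\nu=0$ it consists of the weak solutions of \eqref{Euler} that obey the energy inequality.

\begin{definition}\label{def:stable}
Let $u\in C([0,T],H)$ and $f\in L^1((0,T),L^2)$. An \emph{approximating sequence} is a sequence of energy solutions $U_n$, with parameters $\alpha_n,\nu_n\geq0$ and forces $f^{(n)}$, such that
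\[
\alpha_n+\nu_n+\|U_n(0)-u(0)\|+\alpha_n\|\nabla U_n(0)\|+\int_0^T\|f^{(n)}-f\|\,dt\longrightarrow0 .
\]
We call $u$ \emph{stable on $[0,T]$} for the force $f$ if every approximating sequence satisfies
\[
\sup_{0\leq t\leq T}\big(\|U_n(t)-u(t)\|^2+E_n(t)\big)\longrightarrow0,
\]
where $E_n$ is the quantity \eqref{defect} for $U_n$.
\end{definition}

\begin{lemma}\label{lem:stable}
If $u$ is stable on $[0,T]$, then it is an energy solution of the Euler equations, it satisfies the energy equality, and it is the only energy solution with its data and force. If in addition $u(0)\in H^1$, then \eqref{criterion} fails.
\end{lemma}

\begin{proof}
Leray-Hopf solutions with $\nu_n=1/n$ exist (see, e.g., \cite{Lions}) and form an approximating sequence. Passing to the limit in \eqref{weak} and in the definition of $E_n$ gives the first two claims. Any other energy solution of \eqref{Euler} forms a constant approximating sequence, so it equals $u$. The last claim follows from \eqref{defect}.
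\end{proof}

Finally, we fix the scales of the cascade. Let $M_0$ be a large absolute constant, and set
\begin{equation}\label{scales}
M_{j+1}:=\exp\big(M_j^{1/5}\big),\qquad\text{so that}\qquad M_j=(\log M_{j+1})^5 .
\end{equation}
For $M_0$ large we have $M_{j+1}\geq M_j^2$ and $2^j\leq\log M_j$. The notation $X_j\leq M_j^{a+o(1)}$ means that, for each $\delta>0$, we have $X_j\leq M_j^{a+\delta}$ for all large $j$. Any other parameter, such as an order of differentiation, is fixed before $j\to\infty$. In particular, $2^j$ and $M_{j-1}^{\,j^2}$ are both $M_j^{o(1)}$. The letters $c$ and $C$ denote positive constants that do not depend on $j$.

\section{Convergence Through a Singular Time}\label{sec:Conv}

The next theorem extends the convergence theorem of \cite{LT}. Its proof uses the relative energy inequality behind the dissipative solutions of Lions \cite{Lions}. The point to notice is that nothing is assumed about the size of $\nabla u$ before the time $T_*$.

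\begin{theorem}[Convergence]\label{thm:conv}
Let $u\in C([0,T],H)$, $f\in L^1((0,T),L^2)$ and $0\leq T_*\leq T$. Assume the following.
\begin{itemize}
\item[(i)] On each compact subinterval of $[0,T_*)$, $u$ is a test field and solves \eqref{Euler}.
\item[(ii)] There are test fields $\vphi_j$ on $[T_*,T]$ with $\vphi_j\to u$ in $C([T_*,T],H)$ and
\[
\exp\Big(\int_{T_*}^T\|\nabla\vphi_j\|_{L^\infty}dt\Big)\Big(\|\vphi_j(T_*)-u(T_*)\|+\int_{T_*}^T\|P_\sigma(f-\cE(\vphi_j))\|\,dt\Big)\to0 .
\]
\end{itemize}
Then $u$ is stable on $[0,T]$.
\end{theorem}

\begin{remark}
Condition (ii) holds automatically when $T_*=T$. The unforced smooth solution of \cite[Theorem 1.1]{ABC} stays bounded, and it converges locally uniformly away from one point as $t$ tends to its blow-up time $T_*$. It therefore lies in $C([0,T_*],H)$, and \eqref{criterion} fails for it with $T=T_*$. This says little about the criterion, since a Burgers solution also has lost no energy at the instant when its shock forms. The real question concerns $T>T_*$.
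\end{remark}

\begin{proof}
Fix an approximating sequence. By \eqref{defect}, it is bounded in $L^\infty((0,T),H)$. For an interval $I$, which may be a single point, and for $\vphi\in C(I,H)$, put
\[
D_n(t):=\|U_n(t)-\vphi(t)\|^2+E_n(t),\qquad \cD_I(\vphi):=\limsup_{n\to\infty}\,\sup_{t\in I}D_n(t)^{1/2}.
\]
Since $E_n\geq0$, we have
\begin{equation}\label{Lip}
|\cD_I(\vphi)-\cD_I(\tilde\vphi)|\leq\sup_I\|\vphi-\tilde\vphi\| .
\end{equation}
We know that $\cD_{\{0\}}(u)=0$, and we must show that $\cD_{[0,T]}(u)=0$.

\smallskip
\noindent\textbf{1.} Let $\vphi$ be a test field on $[a,b]$. The term $\|U_n(t)\|^2$ cancels in $D_n$, so that
\[
D_n(t)-D_n(a)=2\int_a^t(f^{(n)},U_n)\,ds+\Big[\|\vphi\|^2-2(U_n,\vphi)\Big]_a^t .
\]
We insert \eqref{weak}, in which the terms containing $\alpha_n$ or $\nu_n$ tend to zero uniformly in $t$. Writing $z_n=U_n-\vphi$ and using $((U_n\cdot\nabla)\vphi,\vphi)=0$, we find
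\[
D_n(t)=D_n(a)+2\int_a^t\Big\{(f-\cE(\vphi),z_n)-((z_n\cdot\nabla)\vphi,z_n)\Big\}\,ds+o(1).
\]
Since $z_n\in H$ and $\|z_n\|^2\leq D_n$, Gr\"onwall's inequality gives
\begin{equation}\label{relative}
\cD_{[a,b]}(\vphi)\leq\exp\Big(\int_a^b\|\nabla\vphi\|_{L^\infty}dt\Big)\Big(\cD_{\{a\}}(\vphi)+\int_a^b\|P_\sigma(f-\cE(\vphi))\|\,dt\Big).
\end{equation}

\smallskip
\noindent\textbf{2.} We claim that $\cD_{[0,T_*]}(u)=0$. We may assume $T_*>0$. By (i) and \eqref{relative}, $\cD_{[0,a]}(u)=0$ for every $a<T_*$. Given $\delta>0$, choose a time-independent test field with $\|\vphi-u(T_*)\|\leq\delta$. Then choose $a$ so close to $T_*$ that
\[
\sup_{[a,T_*]}\|u-\vphi\|\leq2\delta,\qquad (T_*-a)\|\nabla\vphi\|_{L^\infty}\leq\log2,\qquad\int_a^{T_*}\|f-\cE(\vphi)\|\,dt\leq\delta .
\]
By \eqref{Lip} and \eqref{relative}, $\cD_{[a,T_*]}(\vphi)\leq6\delta$, and hence $\cD_{[a,T_*]}(u)\leq8\delta$. This proves the claim.

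\smallskip
\noindent\textbf{3.} By Step 2 and \eqref{Lip}, $\cD_{\{T_*\}}(\vphi_j)\leq\|\vphi_j(T_*)-u(T_*)\|$. Thus (ii) and \eqref{relative} give $\cD_{[T_*,T]}(\vphi_j)\to0$, and \eqref{Lip} gives $\cD_{[T_*,T]}(u)=0$.
\end{proof}

\section{A Cascade of Plane Waves}\label{sec:Waves}

Let $A(t)$ be a smooth trace-free matrix. A \emph{wave} for $A$ is a pair of vectors $(\xi(t),b(t))$, with $\xi\neq0$, such that
\begin{equation}\label{wave}
\dot\xi=-A^T\xi,\qquad \dot b=-Ab+2\,\frac{\xi\cdot Ab}{|\xi|^2}\,\xi,\qquad b\cdot\xi=0 .
\end{equation}
These are the equations of Craik and Criminale \cite{CC} for a plane wave riding on the linear flow $A(t)x$. Given the first and the third equation, the second says exactly that $\dot b+Ab$ is parallel to $\xi$. We denote by $\Phi(t,s)$ the propagator of the second equation. It maps the plane orthogonal to $\xi(s)$ onto the plane orthogonal to $\xi(t)$.

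We shall use only linear flows of a special form. A vector is called \emph{horizontal} if it is orthogonal to $e_3$, and we write $J\eta=e_3\times\eta$. For horizontal $g$, let
\[
K(g):=\tfrac12(e_3\otimes g-g\otimes e_3).
\]
Suppose that $Q(t)\in SO(3)$ satisfies $Q^T\dot Q=K(g(t))$. Let $G(t)$ be horizontal, and let $Z(t)$ be trace-free with $Ze_3=Z^Te_3=0$. We define the trace-free matrix
\begin{equation}\label{calA}
\cA(Q;Z,G):=Q\big(K(g)+Z+e_3\otimes(G-g)\big)Q^T .
\end{equation}
For such flows, \eqref{wave} reduces to the linearized Boussinesq equations, with $g$ in the role of gravity.

\begin{lemma}\label{lem:frame}
Let $\eta(t)\neq0$ be a horizontal solution of $\dot\eta=-Z^T\eta$. Then
\[
\xi=Q\eta,\qquad b=Q\big(\theta e_3+\omega|\eta|^{-2}J\eta\big)
\]
is a wave for $\cA(Q;Z,G)$ if and only if
\begin{equation}\label{reduced}
\dot\theta=-\frac{G\cdot J\eta}{|\eta|^2}\,\omega,\qquad\dot\omega=(g\cdot J\eta)\,\theta .
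\end{equation}
Moreover, $\cA(Q;Z,G)+b\otimes\xi=\cA\big(Q;\,Z+\omega|\eta|^{-2}J\eta\otimes\eta,\ G+\theta\eta\big)$.
\end{lemma}

\begin{proof}
Write $A=\cA(Q;Z,G)$ and $y=\omega|\eta|^{-2}J\eta$. Since $K(g)$ is antisymmetric and $e_3\cdot\eta=0$, we have $Q^T(\dot\xi+A^T\xi)=\dot\eta+Z^T\eta=0$. Next, $2K(g)+e_3\otimes(G-g)=e_3\otimes G-g\otimes e_3$, and so
\[
Q^T(\dot b+Ab)=(\dot\theta+G\cdot y)\,e_3+\dot y+Zy-\theta g .
\]
This vector is parallel to $\eta$ exactly when its products with $e_3$ and $J\eta$ vanish. Since $Z$ is trace-free, $\frac{d}{dt}J\eta=ZJ\eta$. As $y$ is parallel to $J\eta$, it follows that $(\dot y+Zy)\cdot J\eta=\frac{d}{dt}(y\cdot J\eta)=\dot\omega$. This gives \eqref{reduced}. The last identity is immediate from \eqref{calA}.
\end{proof}

The next lemma produces any prescribed state from an exponentially small one.

\begin{lemma}\label{lem:amp}
Let $L\geq1$, $|\kappa|\leq L^2$ and $Y\in\nR^2\setminus\{0\}$. There are a function $q\in C_c^\infty((0,1))$ and a continuous nondecreasing function $m:[\frac14,1]\to(0,1]$ with
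\[
\int_0^1q=\kappa,\qquad\|q\|_{C^n}\leq C_nL^2,\qquad m(\tfrac12)\leq Ce^{-cL},\qquad m(1)=1,
\]
such that the following holds. For $\frac14\leq s\leq t\leq1$, every solution of $y''=qy$ satisfies
\[
|(y,y')(t)|\leq CL^2\,\frac{m(t)}{m(s)}\,|(y,y')(s)|,
\]
and the solution with $(y,y')(1)=Y$ satisfies $|(y,y')(t)|\leq CL^2|Y|\,m(t)$. The constants do not depend on $L$, $\kappa$ or $Y$.
\end{lemma}

\begin{proof}
Fix smooth functions $h_0,h_1,h_2$ with values in $[0,1]$, supported in $(0,\frac14)$, $(\frac12,\frac34)$ and $(\frac34,1)$ respectively, each equal to $1$ on some interval. We take
\[
q=\kappa'h_0+L^2h_1-\mu h_2 .
\]
Let $y_*$ be the solution equal to $1$ on $[\frac14,\frac12]$. On $[\frac14,\frac34]$ it is nondecreasing and independent of $\kappa'$ and $\mu$, and $y_*(\frac34)\geq\cosh(cL)$. Put $m=y_*/y_*(\frac34)$ on this interval, and $m=1$ on $[\frac34,1]$.

Let $\frac14\leq s\leq t\leq\frac34$. The solution with data $(1,0)$ at $s$ lies between $0$ and $y_*(t)/y_*(s)$, by comparison. So does the solution with data $(0,1)$, which equals $y_*(t)y_*(s)\int_s^ty_*^{-2}$. Integrating the equation then bounds their derivatives by $CL^2m(t)/m(s)$.

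On $[\frac34,1]$, write $(y_*,y_*')$ as a positive multiple of $(\sin\vartheta,\cos\vartheta)$. Then $\vartheta'=\cos^2\vartheta+\mu h_2\sin^2\vartheta$. For $\mu=0$, the angle increases by at most $\frac14$. For a large absolute constant $\mu=\mu_0$, every solution has at least three zeros in the interval where $h_2=1$, so the angle increases by at least $2\pi$. Hence there is $\mu\in[0,\mu_0]$ for which $(y_*,y_*')(1)$ is parallel to $Y$. For this $\mu$, the propagators on $[\frac34,1]$ and their inverses are bounded by an absolute constant. This gives the first estimate. It also shows that the solution ending at $Y$ is $ay_*$ with $|a|\,y_*(\frac34)\leq C|Y|$, which gives the second. Finally, we choose $\kappa'=O(L^2)$ so that $\int q=\kappa$.
\end{proof}

We now construct the cascade. In the statement, $S_j$ will be the velocity gradient at the origin once $j$ layers have been added, and $A_j$ will be the gradient felt by the $j$th layer. The small difference $A_j-S_{j-1}$ will be supplied by the force. The layers with odd index are the temporary ones.

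\begin{proposition}\label{prop:cascade}
There are smooth trace-free matrices $S_j$, $j\geq0$, and $A_j$, $j\geq1$, on $[0,\infty)$, with $S_0=0$ near $t=0$, and times $\frac12<s_j<s_j'<1$ with $s_j\to1$, such that the following holds. For each $j\geq1$ there are a wave $(\xi_j,b_j)$ for $A_j$ on $I_j:=[s_j,j+2]$, with $|\xi_j(s_j)|=1$, and a function $\zeta_j\in C_c^\infty((s_j,j+2))$, with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $[s_j',j+1]$, which have these properties.
\begin{itemize}
\item[(i)] $S_j=A_j+\zeta_j\,b_j\otimes\xi_j$. The difference $A_j-S_{j-1}$ is supported in $(s_j,1)$, and $\|A_j-S_{j-1}\|_{C^n}\leq M_j^{-1/2+o(1)}$ for each $n$.
\item[(ii)] Let $\dot F_j=A_jF_j$ and $F_j(s_j)=I$. Then, for each $n$,
\[
\|A_j\|_{C^n(I_j)}+\|\zeta_j\|_{C^n}+\sup_{I_j}\big(|F_j|+|F_j^{-1}|\big)\leq M_j^{o(1)} .
\]
\item[(iii)] There is a nondecreasing $m_j:I_j\to(0,1]$ such that
\[
m_j(s_j')\leq C\exp\big(-c(\log M_j)^{5/4}\big),\qquad|b_j(t)|\leq M_j^{1+o(1)}m_j(t),
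\]
and such that the propagator of the wave satisfies, for $s\leq t$ in $I_j$,
\[
|\Phi_j(t,s)|\leq\frac{m_j(t)}{m_j(s)}\times\begin{cases}M_j^{o(1)},&j\text{ even},\\ M_j^{C},&j\text{ odd}.\end{cases}
\]
\item[(iv)] For $t\geq1$ the wave is constant, with $|b_j||\xi_j|=M_j$ if $j$ is even, and $|b_j||\xi_j|=1$ if $j$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
For even $j$ let $t_j=1-2^{-j-1}$. The waves $j+1$ and $j+2$ will be created during $[t_j,t_{j+2}]$. We say that wave $i$ is \emph{at rest} if it is constant and $b_i\otimes\xi_i=e_3\otimes\Gamma_i$. Here $\Gamma_i$ is a horizontal vector, to be constructed, of length $M_i$ for even $i$ and of length $1$ for odd $i$. A wave at rest solves \eqref{wave} for every matrix $e_3\otimes G(t)$ with $G(t)$ horizontal.

Put $\Gamma_0=M_0e_2$, and fix $\zeta_0\in C_c^\infty((0,2))$ equal to $1$ on $[\frac14,1]$. On $[0,t_0]$ let $A_i=S_i=S_0=\zeta_0\,e_3\otimes\Gamma_0$ for all $i\geq1$. For $t\geq1$, all waves will be at rest, and we put
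\begin{equation}\label{rest}
A_{i+1}=S_i=e_3\otimes\sum_{l\leq i}\zeta_l\Gamma_l .
\end{equation}
The rest of the proof is divided into five steps.

\smallskip
\noindent\textbf{1.} \emph{The structure on $[t_j,t_{j+2}]$.} Let $j$ be even, and suppose that $\Gamma_0,\dots,\Gamma_j$ are known. Let $n_2=\Gamma_j/M_j$ and $n_1=-Jn_2$, so that $Jn_1=n_2$. Set
\[
G^0=\sum_{l<j}\Gamma_l,\qquad G^1=G^0+\Gamma_j,\qquad\Theta=G^1\cdot n_2,\qquad R=G^1\cdot n_1+M_{j+1}.
\]
Since $|G^0|\leq M_j/2$, both $\Theta/M_j$ and $R/M_{j+1}$ lie in $[\frac12,2]$.

We divide $[t_j,t_{j+2}]$ into three consecutive \emph{phases} of length $\tau=2^{-j-3}$. We shall choose a smooth function $\gamma_1$, supported in the interiors of the first and third phases, and a smooth function $\gamma_2$, supported in the interior of the second phase. Both will have integral zero. Define
\[
Q_1=\exp\Big(K(n_2)\int_{t_j}^t\gamma_1\Big),\qquad Q_2=\exp\Big(K(n_1)\int_{t_j}^t\gamma_2\Big),\qquad Q=Q_1Q_2 .
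\]
These rotations equal $I$ near $t_j$ and $t_{j+2}$. Since $Q_2=I$ outside the second phase, we have $Q^T\dot Q=K(g)$ with $g=\gamma_1n_2+\gamma_2n_1$.

For $i<j$, wave $i$ stays at rest, and $A_i=S_{i-1}$ and $S_i=e_3\otimes\sum_{l\leq i}\Gamma_l$ are constant. For the next indices we put
\begin{equation}\label{Adef}
\begin{gathered}
A_j=\cA(Q_1;0,G^0),\qquad S_j=\cA(Q_1;0,G^1),\\
A_{j+1}=\cA(Q;0,G^1),\qquad A_{j+2}=S_{j+1},
\end{gathered}
\end{equation}
where $S_{j+1}$ and $S_{j+2}$ are given by the formula in (i). For $i>j+2$ we put $A_i=S_i=S_{j+2}$. (There is no wave $0$, and $A_0$ is not used.) Wave $j$ is continued by applying $Q_1$ to its rest values. Its vector $\eta$ is parallel to $n_2$, so \eqref{reduced} holds with $\omega=0$ and $\theta$ constant. By Lemma \ref{lem:frame}, it is a wave for $A_j$, and $S_j=A_j+b_j\otimes\xi_j$.

The times $s_{j+1}$ and $s_{j+1}'$ are placed one quarter and one half of the way through the first phase. The times $s_{j+2}$ and $s_{j+2}'$ are placed in the same way in the second phase. We choose the corresponding cut-offs with $C^n$ norms at most $C_n\tau^{-n}$.

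\smallskip
\noindent\textbf{2.} \emph{The temporary wave.} For wave $j+1$ we take $\eta=n_1$ in Lemma \ref{lem:frame}. Then \eqref{reduced} becomes
\begin{equation}\label{odd}
\omega=-\dot\theta/\Theta,\qquad\ddot\theta=-\Theta\gamma_1\theta .
\end{equation}
In each phase, let $s\in[0,1]$ be the rescaled time.

We begin with the third phase. Fix a smooth nondecreasing function $\beta$ with $\beta=0$ on $[0,\frac14]$, $\beta=1$ on $[\frac34,1]$, and $\beta(s)=e^{-1/(s-1/4)}$ for $s$ slightly larger than $\frac14$. Then
\begin{equation}\label{beta}
(\beta')^2+|\beta''|\leq C\beta^{3/4}.
\end{equation}
With $\psi=\beta\log M_{j+1}$, we prescribe
\[
\theta=M_{j+1}e^{-\psi(s)},\qquad\gamma_1=-\frac{q_3(s)}{\tau^2\Theta},\qquad q_3:=(\psi')^2-\psi''.
\]
This solves \eqref{odd}, and $\theta$ decreases from $M_{j+1}$ to $1$. We set $\Gamma_{j+1}=n_1$. By \eqref{scales}, $\|q_3\|_{C^n}\leq C_n(\log M_{j+1})^2=C_nM_j^{2/5}$. In particular, the propagators of $y''=q_3y$ on $[0,1]$ are bounded by $M_{j+1}^C$.

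In the second phase we take $\theta=M_{j+1}$ and $\omega=0$. In the first phase we apply Lemma \ref{lem:amp} with
\[
L=M_j^{1/4},\qquad\kappa=-\int_0^1q_3,\qquad Y=(M_{j+1},0).
\]
This is allowed, since $|\kappa|\leq L^2$ for $M_0$ large. We put $\gamma_1=-q(s)/(\tau^2\Theta)$ and $\theta=y(s)$, where $y$ is the solution ending at $Y$. Then
\begin{equation}\label{gamma1}
\int\gamma_1\,dt=0,\qquad\|\gamma_1\|_{C^n}\leq M_j^{-1/2+o(1)} .
\end{equation}
We let $m_{j+1}$ be the weight of Lemma \ref{lem:amp} in the first phase, and $1$ afterwards.

\smallskip
\noindent\textbf{3.} \emph{The permanent wave in the third phase.} In this phase, put
\[
d:=\frac{M_{j+1}}{\Theta}\big(1-e^{-\psi}\big).
\]
This function is nondecreasing. Wave $j+1$ has $\theta=M_{j+1}-\Theta d$ and $\omega=\dot d$, so Lemma \ref{lem:frame} gives
\begin{equation}\label{Aeven}
A_{j+2}=\cA\big(Q;\ \dot d\,n_2\otimes n_1,\ (R-\Theta d)n_1+\Theta n_2\big).
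\end{equation}
The same formula holds in the second phase with $d=0$. For wave $j+2$ we take $\eta=n_2-d\,n_1$, so that $J\eta=-n_1-d\,n_2$. From now on $\theta$ and $\omega$ refer to this wave. In the third phase, \eqref{reduced} reads
\[
\dot\theta=\frac{R}{1+d^2}\,\omega,\qquad\dot\omega=-\gamma_1d\,\theta .
\]
Equivalently,
\[
\ddot\theta+\Big(\frac{d}{dt}\log(1+d^2)\Big)\dot\theta=V\theta,\qquad V:=-\frac{R\gamma_1d}{1+d^2}.
\]

We must show that this equation changes the wave by much less than the factor $M_{j+2}$. We have $d\geq M_{j+1}\beta/(2\Theta)$, and $d/(1+d^2)\leq d^{-3/4}$ wherever $d>0$. By \eqref{beta}, we also have $|\gamma_1|\leq M_{j+1}^{o(1)}\beta^{3/4}$. The powers of $\beta$ cancel, and we obtain
\[
\Lambda^2:=1+\sup|V|\leq M_{j+1}^{1/4+o(1)} .
\]
Every nonzero solution satisfies
\[
\Big|\frac{d}{dt}\log\big(\Lambda^2\theta^2+\dot\theta^2\big)\Big|\leq2\Lambda+2\frac{d}{dt}\log(1+d^2).
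\]
Since $d\leq M_{j+1}$ and $\frac18<\frac15$, the propagators in the third phase and their inverses are therefore bounded by
\begin{equation}\label{survive}
\exp\big(M_{j+1}^{1/8+o(1)}\big)=M_{j+2}^{o(1)} .
\end{equation}

We select the solution with $\omega=0$ and $\theta|\eta|=M_{j+2}$ at $t_{j+2}$. It is at rest near that time, and we set $\Gamma_{j+2}=(\theta\eta)(t_{j+2})$. Let $Y$ be the value of $(\theta,\tau\dot\theta)$ at the beginning of the third phase. By \eqref{survive}, $0<|Y|\leq M_{j+2}^{1+o(1)}$.

\smallskip
\noindent\textbf{4.} \emph{The permanent wave in the second phase.} Here $\eta=n_2$, and \eqref{reduced} becomes $\omega=\dot\theta/R$ and $\ddot\theta=-R\gamma_2\theta$. We apply Lemma \ref{lem:amp} with $L=M_{j+1}^{1/4}$, $\kappa=0$, and the vector $Y$ from Step 3, which does not depend on $\gamma_2$. We put $\gamma_2=-q(s)/(\tau^2R)$ and $\theta=y(s)$. Then
\begin{equation}\label{gamma2}
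\int\gamma_2\,dt=0,\qquad\|\gamma_2\|_{C^n}\leq M_{j+1}^{-1/2+o(1)} .
\end{equation}
We let $m_{j+2}$ be the weight of Lemma \ref{lem:amp} in the second phase, and $1$ afterwards.

Near $t_{j+2}$, the waves with index at most $j+2$ are at rest, and the rotations equal $I$. Hence the construction can be repeated on the next interval, and the pieces join smoothly. Each $A_i$ and each $S_i$ is constant on some interval ending at $t=1$, and joins smoothly to \eqref{rest}.

\smallskip
\noindent\textbf{5.} \emph{The estimates.} Property (iv) holds by construction.

For even $j$, the difference $A_j-S_{j-1}$ vanishes outside $(t_j,t_{j+2})$, where it equals $\cA(Q_1;0,G^0)-e_3\otimes G^0$. The difference $A_{j+1}-S_j$ vanishes outside the second phase, where it equals $\cA(Q_1Q_2;0,G^1)-\cA(Q_1;0,G^1)$ with $Q_1$ constant. Since $|G^0|\leq M_j^{o(1)}$ and $|G^1|\leq M_{j+1}^{o(1)}$, property (i) follows from \eqref{gamma1} and \eqref{gamma2}.

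By \eqref{rest}, \eqref{Adef} and \eqref{Aeven}, each $A_i$ has the form \eqref{calA} on all of $I_i$. The corresponding $Q$, $g$, $Z$ and $G$ have $C^n$ norms at most $M_{i-1}^{1+o(1)}=M_i^{o(1)}$. Furthermore, $Q^TF_i$ solves the linear system with matrix $Z+e_3\otimes(G-g)$. At all times, this matrix is strictly lower triangular in the basis $(n_1,n_2,e_3)$ of the interval in which wave $i$ was created. The Picard series for $Q^TF_i$ thus stops after its quadratic term. Since $\det F_i=1$, this proves (ii).

Finally, in the phase where wave $i$ is created, we have $L=M_{i-1}^{1/4}=(\log M_i)^{5/4}$, and the bounds in (iii) follow from Lemma \ref{lem:amp}. Passing between $b_i$, $(\theta,\omega)$ and $(y,y')$ costs only factors $M_i^{o(1)}$. In the third phase of the same interval, the bounds were obtained in Steps 2 and 3. At all other times in $I_i$ we have $Z=0$ and $g\cdot J\eta=0$. There $|b_i|$ is constant, and \eqref{reduced} shows that the propagators are bounded by $M_i^{o(1)}$. Composing at most four such propagators gives (iii).
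\end{proof}

\section{Localization of the Waves}\label{sec:Loc}

In this section we turn each wave into a compactly supported velocity field, by a high-frequency expansion of finite order. Expansions of this kind are used in \cite{AB2,ABC}. We give the proof because the version needed here is short.

Fix a smooth function $\phi$ on $\nR$ with
\[
\phi(\sigma+\pi)=-\phi(\sigma),\qquad\phi(\sigma)=\sigma\ \text{ for }|\sigma|\leq1 .
\]
Let $N_j=\sup_{I_j}\max(|F_j|,|F_j^{-1}|)\geq1$. Since $\xi_j=F_j^{-T}\xi_j(s_j)$, we have $N_j^{-1}\leq|\xi_j|\leq N_j$. We define radii by
\begin{equation}\label{radii}
r_1=\frac18,\qquad\varrho_j=\frac{r_j}{8N_j^2},\qquad r_{j+1}=\frac{\varrho_j}{N_jM_j^{\,j}} .
\end{equation}
By Proposition \ref{prop:cascade}(ii), $1/r_j\leq CM_{j-1}^{\,j^2}$. Hence $1/r_j$ and $1/\varrho_j$ are $M_j^{o(1)}$.

Given an integer $k\geq1$, we choose the frequency $\lambda_j$ and an exponent $\eps$ by
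\begin{equation}\label{freq}
(\lambda_j,\eps)=\begin{cases}\big(M_j^{1+1/k},\,\frac1{k+1}\big),&j\text{ even},\\[2pt] \big(M_j^{\,j},\,1\big),&j\text{ odd}.\end{cases}
\end{equation}
In both cases $\lambda_j\leq M_j^{\,j}$. Since $j\leq C\log\log M_j$, Proposition \ref{prop:cascade}(iii) gives
\begin{equation}\label{hyp}
|\Phi_j(t,s)|\leq\lambda_j^{o(1)}\frac{m_j(t)}{m_j(s)},\qquad|b_j|\leq\lambda_j^{1-\eps+o(1)}m_j,\qquad m_j(s_j')=O(\lambda_j^{-N})
\end{equation}
for every $N$. The residual of a perturbation $(w,p)$ of the linear flow $Ax$ is
\[
\cR_A(w,p):=\partial_tw+(Ax\cdot\nabla)w+Aw+(w\cdot\nabla)w+\nabla p .
\]

\begin{lemma}\label{lem:loc}
Fix $k\geq1$. For every $j\geq1$ there are a smooth divergence-free field $w_j$ and a smooth function $p_j$, both supported in $B_{r_j/2}\times\supp\zeta_j$, such that
\begin{equation}\label{core}
w_j=\zeta_j\lambda_j^{-1}b_j\,\phi(\lambda_j\xi_j\cdot x)\qquad\text{on }B_{\varrho_j}.
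\end{equation}
As $j\to\infty$, they satisfy
\begin{align}
\|w_j\|_{L^\infty}+\|p_j\|_{L^\infty}&\leq\lambda_j^{-\eps+o(1)},\label{loc1}\\
\|\nabla w_j(t)\|_{L^\infty}&\leq\|\phi'\|_{L^\infty}|b_j(t)||\xi_j(t)|+\lambda_j^{1-2\eps+o(1)},\label{loc2}\\
\|\cR_{A_j}(w_j,p_j)\|_{C^k(\nR^3\times[0,j+1])}&\leq\lambda_j^{-2\eps+o(1)} .\label{loc3}
\end{align}
\end{lemma}

\begin{proof}
We treat each parity separately, so that $\eps\in(0,1]$ is fixed, and we drop the index $j$ where possible. Let $\ell=r_j/(4N_j)$. A \emph{profile} is a smooth function of $(t,x,\sigma)\in I_j\times\nR^3\times(\nR/2\pi\nZ)$ supported in $\{|F(t)^{-1}x|\leq\ell\}$. On this set $|x|\leq r_j/4$. The set $\{|F(t)^{-1}x|<\ell/2\}$ will be called the \emph{plateau}. It contains $B_{\varrho_j}$ at all times. We write $\langle h\rangle$ for the mean of $h$ in $\sigma$, and $\partial_\sigma^{-1}h$ for the mean-zero primitive of a mean-zero profile.

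A sequence of profiles, indexed by $j$, belongs to the class $\cS^\mu$ if each of its derivatives in $(t,x,\sigma)$, of any fixed order, is bounded by $\lambda^{-\mu+o(1)}m(t)$. Since $m\leq1$, the product of $\cS^\mu$ and $\cS^{\mu'}$ lies in $\cS^{\mu+\mu'}$. The quantities $A$, $F^{\pm1}$, $\xi$, $|\xi|^{-1}$ and their time derivatives are $\lambda^{o(1)}$, as are $1/\ell$ and the length of $I_j$. In particular, the operator $D_t:=\partial_t+Ax\cdot\nabla_x$ preserves $\cS^\mu$. It annihilates $\xi\cdot x$ and $F^{-1}x$.

\smallskip
\noindent\textbf{1.} \emph{The profile equation.} Let $z=(a,\varpi)$ consist of a vector profile and a scalar profile, both of mean zero, with $a\cdot\xi=0$. Put
\[
\Psi=-|\xi|^{-2}\xi\times\partial_\sigma^{-1}a,\qquad\cC a=\curl_x\Psi,\qquad W=a+\lambda^{-1}\cC a .
\]
Let $w$ and $p$ be the values of $W$ and $\lambda^{-1}\partial_\sigma^{-1}\varpi$ at $\sigma=\lambda\xi\cdot x$. Then $w$ is the curl of $\lambda^{-1}\Psi(t,x,\lambda\xi\cdot x)$, so it is divergence-free. Since $\lambda W\cdot\xi=\xi\cdot\cC a$, the residual $\cR_A(w,p)$ is the value at $\sigma=\lambda\xi\cdot x$ of $\cL z+\cN(z)$, where
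\begin{align*}
\cL z&=D_ta+Aa+\varpi\xi,\\
\cN(z)&=\lambda^{-1}\big((D_t+A)\cC a+\nabla_x\partial_\sigma^{-1}\varpi\big)+(W\cdot\nabla_x)W+(\xi\cdot\cC a)\,\partial_\sigma W .
\end{align*}
Each term of $\cN$ is either quadratic, or linear with a factor $\lambda^{-1}$. Therefore
\begin{equation}\label{gain}
z,z'\in\cS^\eps\ \text{ and }\ z-z'\in\cS^\mu\qquad\text{imply}\qquad\cN(z)-\cN(z')\in\cS^{\mu+\eps}.
\end{equation}

\smallskip
\noindent\textbf{2.} \emph{The linear problem.} Let $\Pi(t)$ be the orthogonal projection onto the plane orthogonal to $\xi(t)$. For a mean-zero vector profile $h$, define $\cT h=(a,\varpi)$ by
\begin{gather*}
a(t,x,\sigma)=\int_{s_j}^t\Phi(t,s)\,\Pi(s)\,h\big(s,F(s)F(t)^{-1}x,\sigma\big)\,ds,\\
\varpi=|\xi|^{-2}(\xi\cdot h-2\,\xi\cdot Aa).
\end{gather*}
By \eqref{wave}, we have $a\cdot\xi=0$ and $\cL\cT h=h$. The operator $\cT$ preserves the support condition, the mean-zero condition, and the property of vanishing on the plateau. It also preserves $\cS^\mu$. Indeed, derivatives in $x$ and $\sigma$ are estimated under the integral by the first bound in \eqref{hyp}, in which the weight $m(s)$ cancels. Time derivatives are then estimated inductively from the equation $\cL\cT h=h$.

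\smallskip
\noindent\textbf{3.} \emph{The iteration.} Let $z_0=(a_0,\varpi_0)$, where
\[
a_0=\lambda^{-1}b\,\chi(|F^{-1}x|/\ell)\,\phi(\sigma),\qquad\varpi_0=-2|\xi|^{-2}\xi\cdot Aa_0 .
\]
By \eqref{wave} and \eqref{hyp}, $\cL z_0=0$ and $z_0\in\cS^\eps$. Define
\[
z_{n+1}=z_0-\cT\big(\cN(z_n)-\langle\cN(z_n)\rangle\big).
\]
By \eqref{gain} and induction, $\cN(z_n)\in\cS^{2\eps}$ and $z_{n+1}-z_n\in\cS^{(n+2)\eps}$. On the plateau, $z_0$ does not depend on $x$, so $\cN(z_0)$ vanishes there. By induction, $z_n=z_0$ on the plateau for all $n$. Furthermore,
\[
\cL z_{n+1}+\cN(z_{n+1})=\langle\cN(z_n)\rangle+\big(\cN(z_{n+1})-\cN(z_n)\big).
\]
The first term on the right lies in $\cS^{2\eps}$ and does not depend on $\sigma$. The second lies in $\cS^{(n+3)\eps}$, and it loses a factor $\lambda^{1+o(1)}$ for each derivative once we set $\sigma=\lambda\xi\cdot x$. Fix $n\geq k/\eps$, and let $(w,p)$ be the pair built from $z_{n+1}$. Then $\cR_A(w,p)$ has $C^k$ norm at most $\lambda^{-2\eps+o(1)}$ on $\nR^3\times I_j$.

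We take $(w_j,p_j)=(\zeta w,\zeta p)$. Then \eqref{core} and \eqref{loc1} hold, and \eqref{loc2} holds because $W-a_0\in\cS^{2\eps}$. Finally,
\[
\cR_A(\zeta w,\zeta p)=\zeta\,\cR_A(w,p)+\dot\zeta w+(\zeta^2-\zeta)(w\cdot\nabla)w .
\]
For $t\leq j+1$, the last two terms vanish outside $[s_j,s_j']$. On that interval their $C^k$ norms are smaller than any power of $1/\lambda$, by the last bound in \eqref{hyp}. This proves \eqref{loc3}.
\end{proof}

\section{A Stable Singularity and the Blow-up Criterion}\label{sec:Main}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
There are a force $f\in C^\infty(\nT^3\times[0,\infty))$ and a continuous weak solution $u$ of \eqref{Euler} on $\nT^3\times[0,\infty)$, both of spatial mean zero, with $u^{in}=0$ and the following properties.
\begin{itemize}
\item[(i)] The solution is smooth outside the set $\{x=0,\ t\geq1\}$.
\item[(ii)] For every $t\geq1$ and every $s>0$,
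\begin{equation}\label{rough}
\limsup_{h\to0}\,|h|^{-s}\,\|u(\cdot+h,t)-u(\cdot,t)\|_{L^1(\nT^3)}=\infty .
\end{equation}
In particular, $u(t)\notin H^s(\nT^3)$ for $t\geq1$, and $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow1$.
\item[(iii)] For every $T<\infty$, $u$ is stable on $[0,T]$ in the sense of Definition \ref{def:stable}.
\end{itemize}
Consequently, $u$ satisfies the energy equality for all time, and it is the only energy solution of \eqref{Euler} with this force and zero initial data. The Euler-Voigt solutions $u_\alpha$ with the same force and data satisfy
\[
\lim_{\alpha\to0}\ \sup_{0\leq t\leq T}\Big(\|u_\alpha(t)-u(t)\|^2+\alpha^2\|\nabla u_\alpha(t)\|^2\Big)=0\qquad\text{for every }T<\infty,
\]
so that the blow-up criterion \eqref{criterion} is never met.
\end{theorem}

\begin{remark}
By (iii), any Leray-Hopf solutions of the Navier-Stokes equations with this force and these data converge to $u$ in $L^\infty((0,T),L^2)$ as $\nu\to0$, and their total dissipation on $[0,T]$ tends to zero. No subsequence is needed. By (ii), all of these approximations become unbounded in $H^s$, for every $s>0$, at each time $t\geq1$.
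\end{remark}

\begin{remark}
The force does not depend on $\alpha$ or $\nu$, and it is smooth across $t=1$. It continues to act after that time, and we claim no bound on its derivatives as $t\to\infty$. If only a bounded time interval is of interest, then $f$ may of course be cut off so as to have compact support in time.
\end{remark}

\begin{proof}
We work on $\nR^3$ with fields supported in $B_{1/4}$, and extend them periodically.

\smallskip
\noindent\textbf{1.} \emph{The layers.} For a trace-free matrix $S$ and $r>0$, put
\[
[S]_r(x):=\tfrac13\curl\big(\chi(|x|/r)\,(Sx)\times x\big).
\]
This field is divergence-free, is supported in $B_r$, and equals $Sx$ on $B_{r/2}$. Let $(w_j,p_j)$ be given by Lemma \ref{lem:loc} with $k=k_j$, where the integers $k_j$ are chosen below. Define
\[
u_0=[S_0]_{1/4},\qquad v_j=[A_j-S_{j-1}]_{r_j},\qquad u_j=u_{j-1}+v_j+w_j .
\]
We claim that $u_j=S_jx$ on $B_{r_{j+1}}$. This is true for $j=0$. If it is true for $j-1$, then $u_{j-1}+v_j=A_jx$ on $B_{r_j/2}$. By \eqref{radii}, we have $|\lambda_j\xi_j\cdot x|\leq1$ on $B_{r_{j+1}}$, so \eqref{core} gives $w_j=\zeta_j(b_j\otimes\xi_j)x$ there. The claim now follows from Proposition \ref{prop:cascade}(i).

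Thus $v_j$ and $w_j$ are each added to a flow which is linear on its support. It follows that
\begin{equation}\label{fj}
\cE(u_j)-\cE(u_{j-1})+\nabla p_j=f_j:=\cR_{S_{j-1}}(v_j,0)+\cR_{A_j}(w_j,p_j).
\end{equation}

\smallskip
\noindent\textbf{2.} \emph{The choice of $k_j$.} By Proposition \ref{prop:cascade}(i) and (ii), every $C^n$ norm of $v_j$ and of $\cR_{S_{j-1}}(v_j,0)$ is at most $M_j^{-1/2+o(1)}$. By \eqref{freq}, $\lambda_j^{-\eps}\leq M_j^{-1/k}$. Also, $\lambda_j^{1-2\eps}$ equals $M_j^{1-1/k}$ for even $j$ and $\lambda_j^{-1}$ for odd $j$. Hence, for each fixed $k$ and all large $j$, Lemma \ref{lem:loc} and Proposition \ref{prop:cascade}(iv) give
\begin{gather}
\|v_j\|_{L^\infty}+\|w_j\|_{L^\infty}+\|p_j\|_{L^\infty}+\|f_j\|_{C^k(\nR^3\times[0,j+1])}\leq M_j^{-1/(3k)},\label{small}\\
\sup_{t\geq1}\|\nabla w_j(t)\|_{L^\infty}\leq(1+\|\phi'\|_{L^\infty})\times\begin{cases}M_j,&j\text{ even},\\1,&j\text{ odd}.\end{cases}\label{grad}
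\end{gather}
The waves, the matrices and the radii do not depend on $k$, so the choice made for one layer has no effect on any other. We may therefore choose $k_j\to\infty$, with $1\leq k_j\leq j$, so slowly that \eqref{small} and \eqref{grad} hold with $k=k_j$ for all large $j$. Note that, for large $j$,
\begin{equation}\label{tail}
\sum_{i\geq j}M_i^{-1/(3k_i)}\leq\delta_j:=2M_j^{-1/(3j)}=2\exp\Big(-\frac{M_{j-1}^{1/5}}{3j}\Big).
\end{equation}

Put
\[
u=\lim_{j\to\infty}u_j,\qquad p=\sum_{j\geq1}p_j,\qquad f=\cE(u_0)+\sum_{j\geq1}f_j .
\]
The first two limits are uniform. Each $f_j$ is smooth, and by \eqref{small} the last series converges in $C^n(\nR^3\times[0,T])$ for all $n$ and $T$. Hence $f$ is smooth. By \eqref{fj}, $u$ is a continuous weak solution of \eqref{Euler}, and $u(0)=0$. A compactly supported divergence-free field has integral zero, so $u$ and $f$ have mean zero. Since $v_j$ and $w_j$ are supported in $B_{r_j}\times(s_j,\infty)$, with $r_j\to0$ and $s_j\to1$, we obtain (i).

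\smallskip
\noindent\textbf{3.} \emph{Loss of regularity.} Fix $t\geq1$, and let $j\geq t$ be large and even. Put $h_j=\pi\lambda_j^{-1}|\xi_j|^{-2}\xi_j$. Since $k_j\to\infty$,
\[
|h_j|=M_j^{-1+o(1)},\qquad\lambda_j^{-1}|b_j|=M_j|h_j|/\pi=M_j^{o(1)},
\]
where both relations are two-sided. In particular, $|h_j|/\varrho_j\to0$. By \eqref{core}, for $x\in B_{\varrho_j/2}$,
\[
u_j(x+h_j,t)-u_j(x,t)=A_jh_j-2\lambda_j^{-1}b_j\,\phi(\lambda_j\xi_j\cdot x).
\]
The first term is at most $M_j^{-1+o(1)}$. The average of $|\phi(\lambda_j\xi_j\cdot x)|$ over this ball is bounded below, and $\|u-u_j\|_{L^\infty}\leq\delta_{j+1}\leq M_j^{-1}$. Therefore
\[
\|u(\cdot+h_j,t)-u(\cdot,t)\|_{L^1}\geq c\,\varrho_j^3\,\lambda_j^{-1}|b_j|\geq M_j^{-o(1)},
\]
which proves \eqref{rough}. Since $u(t)\to u(1)$ in $L^2$ as $t\uparrow1$, and the $H^s$ norm is lower semicontinuous, the rest of (ii) follows.

\smallskip
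\noindent\textbf{4.} \emph{Stability.} We apply Theorem \ref{thm:conv} with $T_*=\min(1,T)$, and only the case $T>1$ needs an argument. Take $\vphi_j=u_{j+1}$, with $j\geq T$ large and even. Thus the last layer that we keep is a temporary one. For $t\geq1$ all the $v_i$ vanish, so \eqref{grad} gives
\[
\sup_{[1,T]}\|\nabla\vphi_j\|_{L^\infty}\leq CM_j .
\]
By \eqref{fj}, \eqref{small} and \eqref{tail},
\[
\sup_{[1,T]}\Big(\|\vphi_j-u\|+\|P_\sigma(f-\cE(\vphi_j))\|\Big)\leq\delta_{j+2}.
\]
The quantity in Theorem \ref{thm:conv}(ii) is thus at most
\[
2T\exp\Big(CTM_j-\frac{M_{j+1}^{1/5}}{3j+6}\Big).
\]
This tends to zero, because $M_j=(\log M_{j+1})^5$. This proves (iii), and the remaining assertions follow from Lemma \ref{lem:stable} and \eqref{defect}.
\end{proof}

\section{The Unforced Case}\label{sec:Unforced}

In this section we take $f=0$ and $\Omega=\nR^3$. Pak and Park \cite{PP} proved that \eqref{Euler} has a unique local solution for divergence-free data in $B^1_{\infty,1}(\nR^3)\subset C^1$, with a time of existence and a bound that depend only on the norm of the data. In this space the size of a perturbation does not grow when it is concentrated on a smaller scale, so the gaps between scales can be made as wide as we please.

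The blow-up mechanism below is not new. It is the stretching of small vortex rings by larger ones, as in \cite{Elgindi,CMZZ}, and Yang \cite{Yang} has used many weak rings at widely separated scales to obtain blow-up in critical Besov spaces. We arrange the construction so that Theorem \ref{thm:conv} applies for all time.

Write $r=(x_1^2+x_2^2)^{1/2}$ and $z=x_3$. For $q=q(r,z)$, let $v[q]$ be the Biot-Savart velocity of the vorticity $q\,(x_2,-x_1,0)$. Let $\cX$ be the set of smooth $q$, compactly supported in $\{r>0,\ z\neq0\}$, which are odd in $z$ and nonnegative for $z>0$. For $q^{in}\in\cX$, the Euler equations with data $v[q^{in}]$ have a global solution $v=v[q]$, which lies in every $H^m$, and $q$ is transported by the flow \cite{UY,MB}. In particular, $q(t)\in\cX$. By symmetry and the Biot-Savart law, $v(0,t)=0$ and
\begin{equation}\label{strain}
\nabla v(0,t)=\dot D(t)\diag(1,1,-2),\qquad\dot D=\int_{\nR^3}\mathcal K\,q\,dx\geq0,\qquad\mathcal K(x):=\frac{3r^2z}{8\pi|x|^5}.
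\end{equation}
We normalize $D(0)=0$, and call $D$ the \emph{stretching} of $q^{in}$.

Fix an odd smooth function $\beta_0$, supported in $\{\frac12\leq|z|\leq3\}$, nonnegative for $z>0$ and equal to $1$ on $[1,2]$. For integers $N\geq1$, put
\[
h_N:=r^{-5/6}\,\chi(r/4)\,\big(1-\chi(e^{3N}r)\big)\,\beta_0(z)\in\cX .
\]
The corresponding vorticities are supported in $B_5$ and are bounded in $C^{1/6}$ uniformly in $N$. Hence the fields $v[h_N]$ are bounded in $H^1\cap C^{1,1/6}$. By scaling, $h_{N,\ell}:=\ell^{-1}h_N(\cdot/\ell)$ satisfies
\begin{equation}\label{ring}
\|v[h_{N,\ell}]\|_{B^1_{\infty,1}}\leq C,\qquad\|v[h_{N,\ell}]\|_{H^1}\leq C\ell^{3/2}\qquad(0<\ell\leq1).
\end{equation}

\begin{lemma}\label{lem:ring}
There are $c_0\in(0,1]$ and numbers $\eps_N\in(0,e^{-N}]$ with the following property. Let $q^{in}\in\cX$ have stretching $D$, with $D(1)\leq N$. Then, for all sufficiently small $\ell$, the stretching $\tilde D$ of $q^{in}+\eps_Nh_{N,\ell}$ satisfies
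\[
\tilde D(t)\geq D(t)+c_0\,\eps_N\int_0^te^{D(s)/2}\,ds\qquad(0\leq t\leq1).
\]
\end{lemma}

\begin{proof}
Put $F_D=\diag(e^D,e^D,e^{-2D})$. For $0\leq D\leq N$ we have
\begin{equation}\label{kernel}
\int\mathcal K(F_Da)\,h_N(a)\,da\geq2c_0e^{D/2},
\end{equation}
with $c_0\in(0,1]$ independent of $N$. Indeed, the integrand is nonnegative. On the set $\{e^{-3D}\leq r\leq2e^{-3D},\ 1\leq z\leq2\}$, of volume $3\pi e^{-6D}$, its two factors are at least $ce^{4D}$ and $ce^{5D/2}$.

Let $\eps\in(0,1]$. Let $v$ and $\tilde v$ be the solutions generated by $q^{in}$ and $q^{in}+\eps h_{N,\ell}$, and let $X$ and $\tilde X$ be their flows. Write $\tilde v=v[q_1]+v[q_2]$, where $q_1$ and $q_2$ are the transports of $q^{in}$ and $\eps h_{N,\ell}$ by $\tilde X$. Below, $C_N$ depends only on $N$, while the constants in $O(\ell)$ may also depend on $q^{in}$.

Let $[0,t_\ell]\subset[0,1]$ be the largest interval on which $|\tilde X(t,\ell a)|\leq6e^N\ell$ for all $a\in\supp h_N$. On this interval, the vorticity of $v[q_2]$ is bounded by $C_N\eps$ and is supported in a ball of radius $6e^N\ell$. Thus $\|v[q_2]\|_{L^\infty}\leq C_N\eps\ell$.

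Since $v$ is Lipschitz and $(\partial_t+\tilde v\cdot\nabla)(q_1-q)=-(\tilde v-v)\cdot\nabla q$, both $\|\tilde X-X\|_{L^\infty}$ and $\|q_1-q\|_{L^\infty}$ are bounded by a multiple of $\int_0^t\|\tilde v-v\|_{L^\infty}ds$. As long as this integral is at most $1$, the supports of $q_1$ and $q$ stay in a fixed ball, and so $\|v[q_1]-v\|_{L^\infty}$ is bounded by a multiple of $\|q_1-q\|_{L^\infty}$. Gr\"onwall's inequality now gives
\[
\|\tilde X-X\|_{L^\infty}+\|q_1-q\|_{L^\infty}=O(\ell)\qquad\text{on }[0,t_\ell].
\]
For small $\ell$, therefore, $q_1$ vanishes on a fixed neighborhood of the origin, and $v[q_1]-v$ is $O(\ell)$ in $C^2$ on a smaller neighborhood. Also, $v[q_1]$ vanishes at the origin by symmetry. Hence
\[
\big|\tilde v(x,t)-\dot D(t)\diag(1,1,-2)x\big|\leq C_N\eps\ell+O(\ell^2)\qquad\text{for }|x|\leq6e^N\ell .
\]
Integrating along trajectories, we obtain, for $a\in\supp h_N$ and $t\leq t_\ell$,
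\begin{equation}\label{traj}
\big|\ell^{-1}\tilde X(t,\ell a)-F_{D(t)}a\big|\leq C_N\eps+O(\ell).
\end{equation}

Since $|F_{D(t)}a|\leq5e^N$, this shows that $t_\ell=1$, provided that $\eps$ is small in terms of $N$ and that $\ell$ is small. The kernel $\mathcal K$ is homogeneous of degree $-2$, so \eqref{strain} gives
\[
\frac{d\tilde D}{dt}=\dot D+O(\ell)+\eps\int\mathcal K\big(\ell^{-1}\tilde X(t,\ell a)\big)\,h_N(a)\,da .
\]
The kernel is smooth away from the origin, and $|F_{D(t)}a|\geq e^{-2N}/2$. By \eqref{kernel} and \eqref{traj}, for small $\eps$ and $\ell$ the last integral is at least $2c_0e^{D/2}-C_N\eps-O(\ell)$. It remains to fix $\eps=\eps_N$ small, depending only on $N$, and then to take $\ell$ small.
\end{proof}

\begin{theorem}\label{thm:unforced}
There are a divergence-free $u^{in}\in H^1(\nR^3)\cap B^1_{\infty,1}(\nR^3)$ and a weak solution $u\in C([0,\infty),H)$ of \eqref{Euler}, with $f=0$, which have the following properties.
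\begin{itemize}
\item[(i)] The solution is bounded in $B^1_{\infty,1}$ on some interval $[0,T_0]$ with $T_0>0$, but
\[
\int_0^1\|\nabla u(t)\|_{L^\infty}\,dt=\infty .
\]
\item[(ii)] For every $T<\infty$, $u$ is stable on $[0,T]$.
\end{itemize}
Consequently, $u$ conserves energy, it is the only energy solution with data $u^{in}$, and \eqref{criterion} fails for every $T$.
\end{theorem}

\begin{proof}
We define $q_j^{in}\in\cX$ inductively, starting from $q_0^{in}=0$. Let $v_j$ be the corresponding global smooth solution, $D_j$ its stretching, and $n_j$ the least positive integer with $n_j\geq D_j(1)$. By Fatou's lemma, the functional $w\mapsto\int_0^1\|\nabla w\|_{L^\infty}dt$ is lower semicontinuous on $C([0,1],H)$. Its value at $v_j$ is at least $D_j(1)$. Hence there is $\rho_j\in(0,2^{-j}]$ such that
\begin{equation}\label{lsc}
\sup_{[0,1]}\|w-v_j\|\leq\rho_j\qquad\text{implies}\qquad\int_0^1\|\nabla w\|_{L^\infty}dt\geq D_j(1)-1 .
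\end{equation}
Put $\Lambda_j=\exp\int_0^{j+1}\|\nabla v_j\|_{L^\infty}dt$. We set $q_{j+1}^{in}=q_j^{in}+\eps_{n_j}h_{n_j,\ell_j}$. Using \eqref{ring}, we take $\ell_j\leq1$ so small that Lemma \ref{lem:ring} applies and
\begin{equation}\label{gaps}
\|v_{j+1}(0)-v_j(0)\|_{H^1}\leq2^{-j-1}\min_{i\leq j}\frac{\rho_i}{\Lambda_i}.
\end{equation}

We first show that $\sum_j\eps_{n_j}<\infty$. Let $Y_j(t)=\int_0^te^{D_j/2}ds$ and $y_j=Y_j(1)$, so that $y_0=1$ and $\eps_{n_j}y_j\leq1$. By Lemma \ref{lem:ring},
\[
y_{j+1}\geq\int_0^1\dot Y_j\Big(1+\frac{c_0}{2}\eps_{n_j}Y_j\Big)dt=y_j+\frac{c_0}{4}\eps_{n_j}y_j^2 .
\]
It follows that $1/y_j-1/y_{j+1}\geq c_0\eps_{n_j}/5$, and the sum is at most $5/c_0$.

This has two consequences. First, by \eqref{ring} and \eqref{gaps}, $v_j(0)$ converges in $H^1\cap B^1_{\infty,1}$ to a limit $u^{in}$. Second, the nondecreasing sequence $n_j$ cannot be bounded, since otherwise $\eps_{n_j}$ would be eventually constant. Thus $D_j(1)\to\infty$.

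By \eqref{gaps}, we have $\|v_j(0)-v_i(0)\|\leq\rho_i/\Lambda_i$ for $j>i$. The energy estimate for the difference of two smooth solutions then gives $\sup_{[0,i+1]}\|v_j-v_i\|\leq\rho_i$. So $v_j$ converges in $C([0,T],H)$, for every $T$, to a weak solution $u$, and
\[
\sup_{[0,i+1]}\|u-v_i\|\leq\rho_i,\qquad\Lambda_i\|u^{in}-v_i(0)\|\leq\rho_i .
\]
The first inequality and \eqref{lsc} show that $\int_0^1\|\nabla u\|_{L^\infty}dt=\infty$. By \cite{PP}, the $v_j$ are uniformly bounded in $B^1_{\infty,1}$ on a common interval $[0,T_0]$, and this bound passes to $u$. This proves (i). The second inequality shows that Theorem \ref{thm:conv} applies with $T_*=0$ and $\vphi_i=v_i$. This proves (ii), and Lemma \ref{lem:stable} gives the remaining assertions.
\end{proof}

\end{document}
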